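# Exact Joule-Thomson inversion curves for quantum corrected AdS-Reissner-Nordström black holes in Kiselev spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Joule-Thomson inversion curves of the charged AdS black hole with a Kazakov-Solodukhin correction and a Kiselev fluid, which have so far been studied numerically. The classification holds for every charge, every correction $a>0$, every fluid of positive density with $\omega<0$, and both the Bekenstein-Hawking and the Barrow entropy. The curve consists of at most two arcs, whose type is fixed by four exact charge thresholds. Any nonzero correction makes the curve turn back at a maximum pressure. A positive minimum pressure exists only for $\omega\le-1$, above an explicit threshold. The largest number of inversion points on an isenthalpic curve is two, three or four, depending on $\omega$. We also determine which inversion points belong to outer horizons, and obtain the zero-pressure inversion temperature without fluid to all orders in $a$.

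## I. Introduction

Black holes have an entropy and a temperature [1,2]. When a negative cosmological constant is read as a pressure, the mass becomes an enthalpy [3,4], and a process at constant mass is a Joule-Thomson expansion. It is governed by the coefficient

$$\mu=\left(\frac{\partial T}{\partial P}\right)_M .\tag{1}$$

The black hole cools as the pressure drops if $\mu>0$ and heats if $\mu<0$. The states with $\mu=0$ form the inversion curve. Ökcü and Aydıner [5] showed that for the AdS-Reissner-Nordström (AdS-RN) black hole this curve starts at $P=0$ and rises without bound.

Morais Graça, Folco Capossoli, Boschi-Filho and Lobo [6] added the quantum correction $a$ of Kazakov and Solodukhin [7] and a Kiselev fluid [8]. Without the fluid, they computed the minimum inversion temperature to order $a^2$. With the fluid, they solved the problem numerically for sample parameters. They found curves of positive slope, starting either at a minimum temperature or at a minimum pressure. Abreu, Boschi-Filho and Costa-Silva [9] extended the numerical study to the Barrow entropy [10].

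For $a=0$ and $\omega=-1$ or $-2/3$, Ghaffarnejad, Yaraie and Farsam [11] had obtained implicit algebraic equations for the curve. In other models, inversion curves with several branches appear in Refs. [12,13]. Ref. [13] also finds maximum inversion pressures, in a model whose pressure is itself bounded. The possibility of several inversion points on one isenthalpic curve is noted in Ref. [14].

The purpose of this work is to solve the model of Refs. [6,9] for all values of its parameters. The parametrization of the curve by the horizon radius is standard (see, e.g., Ref. [15]), and our counting tool is the classical rule of signs [16]. The new step is that the quantum correction contributes a series whose coefficients all have one sign. This reduces the classification to the shape of one function that does not depend on the charge. It shows that a rising curve is never the whole inversion curve, and it settles when a minimum pressure exists.

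Section II presents the metric and the rule of signs. Section III derives the inversion curve. Section IV contains the results and their proofs, and Section V our conclusions.

## II. The quantum corrected black hole in a Kiselev fluid

The metric of Ref. [6] is $ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega^2$, with

$$f=-\frac{2M}{r}+\frac{s}{r}+\frac{r^2}{\ell^2}-c\,r^{n-1}+\frac{Q^2}{r^2},\qquad s=\sqrt{r^2-a^2},\quad n=-3\omega .\tag{2}$$

We assume $r>a>0$, $c\ge0$ and $n>0$, and divide the fluids into three classes:

- **Class A:** $c=0$, or $n<1$, or $n=1$ with $c<1$.
- **Class B** (quintessence, $-1<\omega<-1/3$): $c>0$ and $1<n<3$.
- **Class C** ($\omega\le-1$): $c>0$ and $n\ge3$.

The only remaining case, $n=1$ with $c\ge1$, is treated in Sec. IV G.

Let $p=8\pi P=3/\ell^2$. Then

$$rf=m(r)+\frac{p\,r^3}{3}-2M,\qquad m=s+\frac{Q^2}{r}-c\,r^n .\tag{3}$$

The binomial series, which converges for all $r>a$, gives

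$$m=\sum_k m_kr^k=-\sum_{j\ge2}b_j\frac{a^{2j}}{r^{2j-1}}+\frac{Q^2-a^2/2}{r}+r-c\,r^n,\qquad b_j>0 .\tag{4}$$

Throughout, $D=r\,d/dr$.

**Rule of signs** [16]. *A nonzero function given on $r>a$ by a convergent series in $1/r$ plus finitely many real powers of $r$ has at most as many zeros there, counted with multiplicity, as its coefficients have sign changes.*

Indeed, choose $k_0$ between two consecutive exponents at which the sign changes. The operator $D-k_0=r^{k_0}Dr^{-k_0}$ removes exactly that change. By Rolle's theorem it lowers the number of zeros by at most one, and the rule follows by induction.

We list signs in order of increasing exponent. The first entry stands for the whole infinite tail, and $*$ denotes an undetermined sign.

## III. Thermodynamics and the inversion curve

From now on $r$ is the horizon radius, so that $2M=m+pr^3/3$ and $V=4\pi r^3/3$. We take

$$S=(\pi r^2)^{\sigma/2},\qquad \sigma=2+\Delta\in[2,3],$$

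where $\Delta$ is the Barrow parameter. Ref. [6] is the case $\sigma=2$. The temperature $T=(\partial M/\partial S)_P$ is

$$T=\kappa\,r^{3-\sigma}(p-p_e),\qquad \kappa=\frac{1}{2\sigma\pi^{\sigma/2}},\tag{5}$$

where the extremal pressure is

$$p_e=-\frac{m'}{r^2}=\frac{Q^2-E}{r^4},\qquad E=\frac{r^3}{s}-nc\,r^{n+1}.\tag{6}$$

The expansion $r^3/s=r^2+a^2/2+3a^4/(8r^2)+\cdots$ has only positive coefficients.

Define $u=-Dp_e$. At constant $M$ one has $Dp=-3(p-p_e)$, and hence $DT=\kappa r^{3-\sigma}[u-\sigma(p-p_e)]$. Therefore

$$\mu=\frac{8\pi\kappa\sigma}{3}\,r^{3-\sigma}\,\frac{p-p_i}{p-p_e},\qquad p_i=p_e+\frac u\sigma .\tag{7}$$

Each radius thus carries one inversion point, with

$$p_i=\frac{\sigma+4}{\sigma}\,\frac{Q^2-Z}{r^4},\qquad T_i=\frac\kappa\sigma\, r^{3-\sigma}u,\qquad u=\frac{4(Q^2-W)}{r^4},\tag{8}$$

and with mass $2M_i=m+p_ir^3/3$. Here

$$W=E-\frac{DE}{4},\qquad Z=E-\frac{DE}{\sigma+4}.\tag{9}$$

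The equation $p=p_i(r)$ is the one solved numerically in Refs. [6,9].

We keep the states with $P>0$ and $T>0$. Their radii form the set

$$\mathcal I=\{r>a:\ Y(r)<Q^2\},\qquad Y=\max(W,Z).\tag{10}$$

Note that $Y$ does not depend on $Q$. It equals $W$ where $DE\le0$ and $Z$ where $DE\ge0$. An *arc* is the part of the inversion curve corresponding to a connected component of $\mathcal I$. We call it bounded if that component is bounded.

With $\nu=Du/u$, differentiation gives

$$Dp_i=\frac u\sigma(\nu-\sigma),\qquad DT_i=T_i\,(\nu+3-\sigma),\qquad DM_i=\frac{r^3u}{6\sigma}(\nu+3-\sigma).\tag{11}$$

In terms of the coefficients of Eq. (4),

$$u=\sum_k k(k-3)m_kr^{k-3},\qquad p_i=\sum_k\frac{k(k-3-\sigma)}{\sigma}m_kr^{k-3},\qquad M_i=\sum_k\frac{(k-3)(k-\sigma)}{6\sigma}m_kr^k .\tag{12}$$

At an inversion point, Eq. (5) gives $DT=3T$ at fixed $P$. The heat capacity there is $C_P=\sigma S/3$, which is positive on every arc.

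## IV. Exact results: inversion temperature and isenthalpic curves

### A. Two lemmas

**Lemma 1.** *In classes A and C, $Y$ decreases from $+\infty$ to a minimum $q_0$ and then increases to $+\infty$.*

*In class B there is a value $c_W>0$ with the following property. For $c<c_W$, $Y$ decreases from $+\infty$ to a local minimum $q_0$, increases to a local maximum $q_3$, and then decreases to $-\infty$. For $c\ge c_W$, it decreases strictly from $+\infty$ to $-\infty$.*

*In each case $W$ has the same shape as $Y$.*

*Proof.* We begin with

$$W=W_0-\frac{n(3-n)}4\,c\,r^{n+1},\qquad W_0=\frac{r^3(2r^2-a^2)}{4s^3}.\tag{13}$$

The series of $W_0=(1-D/4)(r^3/s)$ has positive coefficients, and $W_0\to\infty$ as $r\to a$.

In classes A and C the coefficients of $DW$ change sign once, and $W\to\infty$ at both ends. In class B their signs are $(-,+,-)$, so $DW$ has at most two zeros. It is negative near both ends, and it is positive somewhere exactly when

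$$c<c_W=\max_{r>a}\frac{4\,DW_0}{n(3-n)\,r^{n+1}}.$$

This proves the claims for $W$.

To see where $Y$ differs from $W$, consider

$$g=\frac{DE}{r^2}=\frac{r(2r^2-3a^2)}{s^3}-n(n+1)c\,r^{n-1}.\tag{14}$$

Its series is $2$ minus a positive combination of powers of $r$. Hence $g$ is strictly concave in $\ln r$. It tends to $-\infty$ as $r\to a$.

In class A, $g$ increases to a positive limit, so it is positive on a half-line $(r_1,\infty)$, and we put $r_2=\infty$. In classes B and C, $g\to-\infty$ at infinity. It is positive on a bounded interval $(r_1,r_2)$ exactly when $c<c_E$, where

$$c_E=\max_{r>a}\frac{r^{2-n}(2r^2-3a^2)}{n(n+1)s^3},\quad\text{attained at}\quad \frac{r^2}{a^2}=\frac14\left(5+\sqrt{\frac{n+23}{n-1}}\right).\tag{15}$$

If $c\ge c_E$, then $Y=W$ and we are done. Otherwise we use, for $\beta=4$ and $\beta=\sigma+4$,

$$D\Big(E-\frac{DE}\beta\Big)=\frac{r^2}{\beta}\big[(\beta-2)g-Dg\big].\tag{16}$$

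On $(a,r_1]$ we have $g\le0<Dg$, so $Y=W$ decreases.

On $(r_1,r_2)$ the ratio $Dg/g$ decreases strictly, because $\ln g$ is strictly concave in $\ln r$. It runs from $+\infty$ to $-\infty$, or to $0$ in class A. Thus $Y=Z$ has exactly one critical point there, a minimum. In class A, $Z$ grows like $r^2$ at infinity.

If $r_2$ is finite, then $g=0>Dg$ there, so $DW(r_2)>0$. Beyond $r_2$, the function $Y=W$ therefore continues from the rising part of $W$, whose shape we already know. ∎

**Lemma 2.** *Let $(\rho_1,\rho_2)$ be a bounded component of $\{u>0\}$. On it, $\nu$ takes each value $\lambda>-2$ exactly once. It is larger than $\lambda$ before that point and smaller after it.*

*Proof.* Since $u$ is analytic and vanishes at both ends, $\nu$ runs from $+\infty$ to $-\infty$. So $Du-\lambda u$ has an odd number of zeros in the interval, counted with multiplicity. It suffices to exclude three or more.

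In class A, the signs of $u$ are $(-,*,+,-)$, with the third entry possibly absent. All its exponents are at most $-2$. Hence $D-\lambda$ reverses every sign, and there are at most two zeros.

In class B, $Du-\lambda u$ has four blocks of coefficients, and so at most three zeros on $r>a$. By Lemma 1, $\{u>0\}=\{W<Q^2\}$ also has a component $(\rho_3,\infty)$ with $\rho_3\ge\rho_2$. Rolle's theorem for $r^{-\lambda}u$ places one zero in $[\rho_2,\rho_3]$; if $\rho_2=\rho_3$, this is the double zero of $u$. At most two zeros remain.

In class C, $W$ is a positive combination of powers of $r$, and so is strictly convex in $\ln r$. Then $\ln u=\ln(Q^2-W)-4\ln r+\ln4$ is strictly concave in $\ln r$, and $\nu$ is strictly decreasing. ∎

### B. Classification of the inversion curves

When the interval $(r_1,r_2)$ exists, let $q_1=E(r_1)$ and $q_2=E(r_2)$. These are the local minimum and the local maximum of $E$, and they equal $Y(r_1)$ and $Y(r_2)$. The proof of Lemma 1 gives $q_0<q_1<q_2$, and $q_2<q_3$ in class B.

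We set $q_2=\infty$ in class A, and $q_3=\infty$ in classes A and C. For $c\ge c_E$ we set $q_1=q_2=q_0$.

**Theorem 1.** *The inversion curve has at most one bounded arc. In class B with $c\ge c_W$ it has none. In all other cases its existence, and the axes of the $P$–$T$ plane on which it ends, are as follows.*

| Charge | Small-radius end | Large-radius end |
|---|---|---|
| $Q^2\le q_0$ | no bounded arc | no bounded arc |
| $q_0<Q^2<q_1$ | $P=0,\ T>0$ | $P=0,\ T>0$ |
| $q_1<Q^2<q_2$ | $T=0,\ P>0$ | $P=0,\ T>0$ |
| $q_2<Q^2\le q_3$ | $T=0,\ P>0$ | $T=0,\ P>0$ |
| $Q^2>q_3$ | no bounded arc | no bounded arc |

*When an end changes axis, it passes through the origin.*

*In class B, and not in classes A and C, there is also one unbounded arc, for every $Q$. It starts at $T=0$, $P>0$, and it absorbs the bounded arc when $Q^2$ exceeds $q_3$. As $r\to\infty$,*

$$p_i\simeq\frac{n(3+\sigma-n)}{\sigma}\,c\,r^{n-3}\to0,\qquad T_i\simeq\frac{\kappa\,n(3-n)}{\sigma}\,c\,r^{n-\sigma}.\tag{17}$$

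*Proof.* The components of $\{Y<Q^2\}$ are read off from Lemma 1.

At a finite end, $Y=Q^2$. If $DE<0$ there, then $Z<W=Q^2$, so $T_i=0<p_i$. If $DE>0$, then $W<Z=Q^2$, so $p_i=0<T_i$. If $DE=0$, both vanish.

Suppose that $(r_1,r_2)$ exists. The small-radius end of the bounded arc lies on the first decreasing part of $Y$, and it precedes $r_1$ exactly when $Q^2>q_1$. The large-radius end lies on the increasing part, and it precedes $r_2$ exactly when $Q^2<q_2$. The unbounded arc starts beyond $r_2$ if $Q^2\le q_3$, and before $r_1$ otherwise.

For $c>c_E$ we have $DE<0$ everywhere. For $c=c_E$ there is one exceptional radius, where $g=Dg=0$. By Eq. (16) it is the local minimum of $Y$, so it is never an end.

Finally, Eq. (17) is the leading term of Eq. (12). ∎

The thresholds are the critical values of $E-DE/\beta$ for $\beta=4$, $\sigma+4$ and $\infty$. They are therefore given by

$$n(n+1)(\beta-n-1)\,c\,r^{n-2}s^5=(\beta-2)(2r^4-5a^2r^2)+3(\beta-3)a^4,\qquad Q^2=E-\frac{DE}{\beta}.\tag{18}$$

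One takes $\beta=4$ for $q_3$. For $q_0$ one takes $\beta=\sigma+4$, or $\beta=4$ if $c\ge c_E$. Both equations are linear in $c$ and $Q^2$, so they give the boundaries in the $(c,Q^2)$ plane in explicit parametric form. For $q_1$ and $q_2$, which do not depend on $\Delta$, the limit $\beta\to\infty$ yields

$$c=\frac{r^{2-n}(2r^2-3a^2)}{n(n+1)\,s^3},\qquad Q^2=\frac{r^3\,[(n-1)r^2-(n-2)a^2]}{(n+1)\,s^3}.\tag{19}$$

For $\omega=-2/3$ and $\Delta=0$, the unbounded arc tends to $(P,T)=(0,c/4\pi)$. This point satisfies Eq. (3.15) of Ref. [11], so for $a=0$ the arc is implicit in that equation.

By Eq. (12), the mass far along the unbounded arc is positive if $n\ge\sigma$. If $n<\sigma$ it is eventually negative, and an additional requirement $M>0$ would cut the arc at a finite radius.

### C. Maximum and minimum inversion pressures

**Theorem 2.** *Suppose that $\mathcal I$ is not empty.*

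1. *Every arc has an interior pressure maximum, followed by a segment with $dT_i/dP_i<0$. On a bounded arc, this is the only critical point of $P_i$, and $T_i$ has at most one critical point, also a maximum.*
2. *Above the largest inversion pressure $P_{\max}$, every state with $T>0$ cools. In classes A and C, the heating region is bounded in both $P$ and $T$.*
3. *At fixed $Q\neq0$, $c$, $\omega$ and $\Delta$,*
$$\lim_{a\to0}a^4P_{\max}=\frac{(\sigma+4)\,Q^2}{8\pi\sigma}.\tag{20}$$
4. *The inversion pressure has a positive lower bound if and only if the fluid is in class C and $Q^2>q_2$.*

*Proof.* (1) A bounded arc is the part of a component $(\rho_1,\rho_2)$ of $\{u>0\}$ on which $p_i>0$. Indeed, on an unbounded component $p_e$ decreases to zero, so $p_i>p_e>0$ and the whole component lies in $\mathcal I$.

By Eq. (11) and Lemma 2, $p_i$ has a single critical point on $(\rho_1,\rho_2)$, a maximum at $\nu=\sigma$. This point belongs to the arc. Likewise, $T_i$ and $M_i$ have a single critical point on $(\rho_1,\rho_2)$, a common maximum at $\nu=\sigma-3$.

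On the unbounded arc, $p_i$ initially increases, because $\nu\to+\infty$ at its finite end. It later tends to zero, so it has an interior maximum.

At any pressure maximum, $DT_i=3T_i>0$. Just beyond it $Dp_i<0$, so the slope is negative.

(2) By Eq. (7), a state with $P,T>0$ has $\mu\le0$ exactly when $\max(0,p_e)<p\le p_i(r)$. This forces $r\in\mathcal I$ and $T\le T_i(r)$. In classes A and C, the closure of $\mathcal I$ is compact in $(a,\infty)$.

(3) Fix $y>1$ and put $r=ya$. Then $W,Z\to0$ as $a\to0$. Hence $r\in\mathcal I$ for small $a$, and $a^4p_i\to(\sigma+4)Q^2/(\sigma y^4)$. Letting $y\to1$ gives the lower bound.

For the upper bound, $Z\ge-Cr^{n+1}$ with $C\geq0$ independent of $a$, so

$$a^4p_i\le\frac{\sigma+4}{\sigma}\left(Q^2+Ca^4r^{n-3}\right).$$

If $n\le3$, the last term is at most $Ca^{n+1}$. If $n>3$, then $W>r^2/2$ implies $r^2<2Q^2$ on $\mathcal I$. In both cases the term vanishes uniformly.

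(4) In class B, $p_i\to0$ along the unbounded arc. In the other classes, a positive lower bound is equivalent to $P>0$ at both ends of the arc, and Theorem 1 applies. ∎

Thus the unbounded AdS-RN curve does not survive any $a>0$. For small $a$ the turning point lies at a pressure of order $Q^2/a^4$, so it is easily missed in a plot.

We can compare item 4 with the numerical data. For $n>1$ and $a\to0$, Eq. (19) gives

$$q_2\to\frac{n-1}{n+1}\left(\frac{2}{n(n+1)c}\right)^{2/(n-1)}.$$

For $Q=1$, a minimum pressure then requires $c>1/12$ if $\omega=-1$, and $c>(3/5)^{3/2}/10\approx0.046$ if $\omega=-4/3$. Both values agree with the cases reported in Refs. [6,9].

Ref. [6] also reports a minimum pressure for $\omega=-2/3$, $c=0.15$, $a=0.1$ and $Q=1$. For these values $E(1)<1<E(\sqrt3)$, which implies $q_1<Q^2<q_2$. The bounded arc therefore ends at $P=0$ with $T>0$, as found later in Ref. [9].

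### D. Inversion points on isenthalpic curves

**Theorem 3.** *At fixed $a,c,\omega,Q,\Delta$, the number of inversion points with a given mass, or with a given pressure, is at most the following.*

| Fluid | Given $M$ | Given $P$ |
|---|---|---|
| Classes A and C | 2 | 2 |
| Class B, $n<\sigma$ | 4 | 4 |
| Class B, $n\ge\sigma$ | 3 | 4 |

*For every $\omega$ and $\Delta$, each bound is attained for suitable $c$ and $Q$.*

*Proof of the bounds.* In classes A and C, the functions $M_i$ and $p_i$ have at most one critical point on the single arc, as shown above.

In class B, Eq. (12) gives the signs $(-,*,-,+,-)$ for $p_i-p$. For $M_i-M$ it gives $(-,*,*,+,-)$ if $n<\sigma$. If $n\ge\sigma$, the last entry is positive or absent. The rule of signs gives the table.

*Sharpness in classes A and C.* The pressure maximum is interior, so two points on an isobar always occur. Now let $Q\to\infty$. Then $2a\in\mathcal I$ and $T_i(2a)\to\infty$. At each end of the arc, either $T_i=0$, or (in class A) $r\to\infty$ and

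$$T_i=\frac{4\kappa(Z-W)}{\sigma r^{\sigma+1}}=O(r^{1-\sigma})\to0 .$$

So $T_i$ has an interior maximum, and by Eq. (11) so does $M_i$.

*Sharpness in class B.* Let $h=p_i$ with $\lambda=\sigma$, or $h=M_i$ with $\lambda=\sigma-3$. By Eq. (11), $Dh$ has the sign of

$$Du-\lambda u=\frac{4(\lambda+4)}{r^4}\,(K-Q^2),\qquad K=W-\frac{DW}{\lambda+4}=K_0-\gamma\,c\,r^{n+1},\tag{21}$$

where

$$\gamma=\frac{n(3-n)(\lambda+3-n)}{4(\lambda+4)}.$$

The series of $K_0$ has positive coefficients and exponents at most $2$, and $K_0$ diverges at both ends of $(a,\infty)$.

Suppose first that $\gamma>0$, which covers the entries equal to four. The function $r^{-n-1}DK_0$ tends to $-\infty$ at $a$ and to $0^+$ at infinity. It therefore has a positive maximum at some $r_*$. Choose $\gamma c$ equal to this maximum, so that $K$ is strictly decreasing and $DK(r_*)=0$. Choose

$$Q^2=K(r_*)=\Big(K_0-\frac{DK_0}{n+1}\Big)(r_*),$$

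which is positive because $n+1>2$.

Then $h$ and $r^{-\lambda}u$ both have a strict maximum at $r_*$. Beyond it, $r^{-\lambda}u$ decreases to zero. Hence $u>0$ on $[r_*-\delta,\infty)$ for a small $\delta>0$, and this half-line lies in $\mathcal I$. The same holds for nearby $c$ and $Q$, since $r^{3-n}u$ has a positive limit at infinity.

Now lower $c$ slightly and again set $Q^2=K(r_*)$. Then $DK(r_*)>0$, so $h$ has a strict local minimum at $r_*$. By continuity we still have $h(r_*\pm\delta)<h(r_*)$. A value slightly above $h(r_*)$ is therefore taken four times.

Suppose next that $\gamma\le0$, that is, $h=M_i$ and $n\ge\sigma$. Take $c>c_W$, so that $DW<0$ everywhere. The function $K$ is positive and strictly convex in $\ln r$, with a minimum at some $r_*$. For $Q^2=K(r_*)$, the function $h$ is strictly increasing. Moreover $Q^2-W(r_*)=-DW(r_*)/(\lambda+4)>0$, so $r_*$ lies on the unbounded arc.

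For slightly larger $Q^2$ we have $Dh(r_*)<0$, while still $h(r_*-\delta)<h(r_*)<h(r_*+\delta)$. The value $h(r_*)$ is then taken three times. ∎

For small $\delta$, the inversion points of equal mass just constructed lie on one connected isenthalpic curve with $P,T>0$. Their mass is positive, because $M\le0$ leaves at most two sign changes in $M_i-M$. A single expansion can thus switch between heating and cooling four times.

### E. Outer horizons

So far $r$ has been any root of $f$ with $T>0$. We call it an *outer horizon* if $f$ has no larger zero, or has a single larger zero beyond which $f<0$, namely a cosmological horizon.

**Theorem 4.** *In classes A and C, every inversion point is an outer horizon. In class B, so is every point of the unbounded arc.*

*On the bounded arc of class B, the outer horizons form an interval, possibly empty. If $Q^2<q_3$, this interval excludes a neighbourhood of the large-radius end.*

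*Proof.* For the black hole whose inversion point is at $r$, Eq. (3) gives

$$Rf(R)=\Psi(r,R)=\int_r^R\big[p_i(r)-p_e(\rho)\big]\rho^2\,d\rho .\tag{22}$$

The integrand is positive at $\rho=r$, and it stays positive as long as $u(\rho)>0$. This settles the unbounded arc. On a bounded arc it gives $\Psi>0$ for $r<R\le\rho_2$.

In classes A and C, $p_e$ increases strictly beyond $\rho_2$. The integrand therefore changes sign at most once, and $r$ is an outer horizon.

In class B, $f\to+\infty$ at infinity. So $r$ is an outer horizon exactly when $\Psi(r,R)>0$ for all $R>\rho_2$. At fixed $R$, Eq. (11) gives

$$D\Psi=\frac{u\,(R^3-r^3)}{3\sigma}\left[\nu-\sigma-\frac{3r^3}{R^3-r^3}\right].\tag{23}$$

By Lemma 2, if the bracket is non-negative at some radius, it is positive at all smaller radii in $(\rho_1,\rho_2)$. Thus $\Psi$ first increases and then decreases with $r$, and $\{r:\Psi(r,R)>0\}$ is an interval. The intersection of these intervals over $R$ is again an interval.

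At the large-radius end there are two possibilities. If $p_i=0$, then $\Psi=m(R)-m(r)\to-\infty$ as $R\to\infty$. Otherwise $r=\rho_2$ and $p_i=p_e(\rho_2)$. For $Q^2<q_3$, the function $p_e$ increases just beyond $\rho_2$, so $\Psi<0$ there. In both cases $\Psi<0$ for some $R$, and this persists for nearby $r$. ∎

For quintessence with $q_0<Q^2<q_3$, the large-radius end of the bounded arc is the point usually quoted as the minimum inversion temperature or pressure. Theorem 4 shows that the states near it lie behind a larger horizon, as seen from the AdS boundary.

### F. The case without fluid, to all orders in $a$

Take $c=0$ and $\Delta=0$, and let $x=r^2/a^2$. For $\beta=6$, Eq. (18) becomes $8x^2-20x+9=0$, whose only root above one is $x_0=(5+\sqrt7)/4$. The minimum of $E$ is at $x=3/2$. Hence

$$q_0=\frac{2+\sqrt7}{6}\left(\frac{1+2\sqrt7}{3}\right)^{3/2}a^2,\qquad q_1=\frac{3\sqrt3}{2}\,a^2 .\tag{24}$$

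These thresholds correspond to $a/|Q|\approx0.652$ and $a/|Q|\approx0.620$. Above the first value there is no inversion at all. Between the two values there are two inversion temperatures at $P=0$. Below the second, the curve leaves the temperature axis, turns back, and ends on the pressure axis.

At the large-radius end, $Q^2=Z$ and $Z-W=DE/12$. Its temperature $T_0$ is therefore given exactly by

$$Q^2=a^2\,\frac{x^{3/2}(4x-3)}{6(x-1)^{3/2}},\qquad T_0=\frac{2x-3}{24\pi a\,(x-1)^{3/2}},\qquad x>x_0 .\tag{25}$$

Let $\vartheta=6\sqrt6\,\pi|Q|\,T_0$ be its ratio to the AdS-RN value [5]. Then

$$\vartheta^2=\frac{x^{3/2}(2x-3)^2(4x-3)}{16(x-1)^{9/2}},\qquad \frac{d\ln\vartheta^2}{dx}=-\frac{3(4x^2-16x+9)}{2x(x-1)(2x-3)(4x-3)} .\tag{26}$$

For large $x$ this gives $\vartheta\simeq1+3/(8x)\simeq1+a^2/(4Q^2)$, which is the result of Ref. [6].

This growth with $a$ does not continue. As $a/|Q|$ increases, $x$ decreases, and $\vartheta$ has its only maximum at $x=2+\sqrt7/2$, where $a/|Q|\approx0.584$. The exact range of $\vartheta$ is

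$$\vartheta(x_0)<\vartheta\le\vartheta\big(2+\tfrac{\sqrt7}{2}\big),\tag{27}$$

with endpoints approximately $0.888$ and $1.080$.

### G. The remaining case and several fluids

For $n=1$ and $c\ge1$, both $g$ and $DW$ are negative. Thus $Y=W$ decreases, to $a^2/2$ if $c=1$ and to $-\infty$ if $c>1$. There is a single unbounded arc, unless $c=1$ and $Q^2\le a^2/2$, when there is none. Along it $p_i\to0$. The arguments above show that it has a pressure maximum and consists of outer horizons. The rule of signs allows at most two points of given mass or pressure.

Finally, replace $c\,r^n$ by any finite sum $\sum_j c_jr^{n_j}$ with $c_j,n_j>0$, as in the multi-component Kiselev metric [8,17]. Three conclusions hold whatever the number of components.

- *There are at most two arcs.* The function $g$ remains strictly concave in $\ln r$, so by the proof of Lemma 1 every local maximum of $Y$ is one of $W$. The signs of $DW$ are $(-,*,-,+)$, and $DW<0$ near $a$. Hence there is at most one such maximum.
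- *The inversion pressure is bounded.* If some $n_j>3$, then $W\to\infty$ and $\mathcal I$ is bounded. Otherwise $p_i$ has a finite limit at infinity.
- *An isenthalpic curve has at most six inversion points.* The signs of $M_i-M$ are $(-,*,*,-,*,-,+,-)$, with some entries possibly absent. We do not claim that this last bound is sharp.

## V. Conclusions

We have classified the inversion curves of the quantum corrected AdS-RN black hole in a Kiselev fluid, for all $a>0$, $c\ge0$, $\omega<0$, $Q$ and $0\le\Delta\le1$.

The quantum correction makes the curve turn back. The inversion pressure is always bounded and every arc contains a segment of negative slope, so the positive slopes found in Ref. [6] describe only part of the curve.

The fluid controls the low-pressure behavior. A minimum inversion pressure exists exactly for $c>0$, $\omega\le-1$ and $Q^2>q_2$. Quintessence instead produces an arc that reaches arbitrarily low pressures. It also allows three or four inversion points in one expansion, and it hides the large-radius end of the bounded arc behind a larger horizon.

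Two limitations remain. For small $a$, the pressure maximum occurs at a horizon radius close to $a$, where we have taken the metric (2) as exact; further quantum corrections could modify that region. Also, although $C_P>0$ at every inversion point, we have not compared the Gibbs energies of different black holes with the same $T$ and $P$.

## References

[1] J. D. Bekenstein, Phys. Rev. D **7**, 2333 (1973).

[2] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[3] D. Kastor, S. Ray and J. Traschen, Class. Quant. Grav. **26**, 195011 (2009).

[4] D. Kubizňák and R. B. Mann, JHEP **07**, 033 (2012).

[5] Ö. Ökcü and E. Aydıner, Eur. Phys. J. C **77**, 24 (2017), arXiv:1611.06327.

[6] J. P. Morais Graça, E. Folco Capossoli, H. Boschi-Filho and I. P. Lobo, "Joule-Thomson expansion for quantum corrected AdS-Reissner-Nördstrom black holes in Kiselev spacetime," arXiv:2105.04689.

[7] D. I. Kazakov and S. N. Solodukhin, Nucl. Phys. B **429**, 153 (1994).

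[8] V. V. Kiselev, Class. Quant. Grav. **20**, 1187 (2003).

[9] E. M. C. Abreu, H. Boschi-Filho and R. A. Costa-Silva, "Joule-Thomson expansion for quantum corrected AdS-Reissner-Nordström black holes in Kiselev spacetime with Barrow fractal entropy," arXiv:2511.03160.

[10] J. D. Barrow, Phys. Lett. B **808**, 135643 (2020).

[11] H. Ghaffarnejad, E. Yaraie and M. Farsam, "Quintessence Reissner Nordström anti de Sitter black holes and Joule Thomson effect," arXiv:1802.08749.

[12] J. Barrientos and J. Mena, "Joule-Thomson expansion of AdS black holes in quasi-topological electromagnetism," arXiv:2206.06018.

[13] R.-B. Wang, L. You, S.-J. Ma, J.-B. Deng and X.-R. Hu, "Thermodynamic phase transition and Joule-Thomson expansion of a quantum corrected black hole in AdS spacetime," arXiv:2504.06907.

[14] "Phase transitions and Joule-Thomson expansion of a charged black hole in conformal Killing gravity," arXiv:2612.14737.

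[15] N. J. Gogoi, H. Hassanabadi, H. Pinapothu and D. J. Gogoi, "Extended thermodynamics and throttling process of charged AdS black holes in ModMax-dRGT massive gravity with Sharma-Mittal entropy," arXiv:2606.26210.

[16] G. J. O. Jameson, "Counting zeros of generalised polynomials: Descartes' rule of signs and Laguerre's extensions," Math. Gazette **90**, 223 (2006).

[17] M. Visser, Class. Quant. Grav. **37**, 045001 (2020).
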